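\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf Integrability of D1-brane on Group Manifold\\[2mm]
with Independent Three Form Fluxes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1.5cm
\begin{abstract}
We study a D1-brane on the group manifold $G^N$ with the most general
metric, NSNS flux and RR flux invariant under $G^{N+1}$. For every $N$
we find all such backgrounds in which the brane has a Lax connection,
linear in the currents, for all values of its electric flux. They are
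products of the known one-factor backgrounds and of members of three
explicit families, in which the two three forms are in general linearly
independent. Two families exist for all $N\geq2$ and the third only for
$N=3$. Integrability at three generic values of the electric flux
implies integrability at all values. We calculate the Poisson brackets
of the Lax connection and show that the conserved charges are in
involution.
\end{abstract}
\end{titlepage}

\section{Introduction and Summary}

Much of what is known about strings in AdS backgrounds rests on
classical integrability. This has two ingredients: a Lax connection,
which produces conserved charges \cite{BPR}, and a Poisson structure in
which these charges commute \cite{Maillet,DV}. On $AdS_3\times S^3$
integrability survives when the Ramond-Ramond (RR) flux is mixed with
NSNS flux \cite{CZ}.

The D1-brane couples to both fluxes already in its bosonic action.
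Kluso\v{n} constructed its Lax connection and computed the Poisson
brackets on a group manifold, first with NSNS flux \cite{K1} and then
with both fluxes \cite{K2}. In \cite{K2} the forms $H=dB$ and
$F=dC^{(2)}$ are multiples of the same bi-invariant three form, so one
of them can be removed by an $SL(2,R)$ transformation. For each value of
the electric flux $\Pi$ the brane is then a principal chiral model with
a Wess-Zumino term, and this model is integrable for all values of its
couplings.

To have independent fluxes we pass to the group manifold $G^N$. Here
integrability is a strong restriction. Delduc, Lacroix, Magro and Vicedo
found a $(3N-1)$-parameter family of integrable models among the
$N(N+1)$-parameter family of invariant sigma models \cite{DLMV1,DLMV2};
see \cite{CY} for their description in four dimensional Chern-Simons
theory. Levine and Tseytlin pointed out that it is not clear whether
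other integrable models of this type exist. For $N=2$ they checked that
there are none with a Lax connection linear in the currents \cite{LT}.
The D1-brane poses a further problem. As $\Pi$ varies, its effective
three form moves along an ellipse while the metric stays fixed, and the
whole ellipse has to lie in the integrable locus. In other words, all
$(p,q)$-strings must be integrable in one background. In this paper we
solve both problems for arbitrary $N$.

Let us state the result. We describe $G^N$ by $N+1$ group elements
$g_0,\dots,g_N$ modulo common right multiplication. We write
$J^r=g_r^{-1}dg_r$, and denote by $K$ the invariant bilinear form and by
$\Omega$ the bi-invariant three form of $G$. A background invariant
under $G^{N+1}$ has constant dilaton $\Phi$, constant RR zero form
$C^{(0)}$, and
\begin{eqnarray}\label{bg}
ds^2&=&\sum_{r<s}h_{rs}K(J^r-J^s,J^r-J^s)\ ,\nonumber\\
\mG&\equiv&H-ie^{\Phi}(F+C^{(0)}H)
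=\sum_{r<s}\mG_{rs}\,\Omega(g_rg_s^{-1})\ ,
\end{eqnarray}
with real $h_{rs}=h_{sr}$ and complex $\mG_{rs}=-\mG_{sr}$. The metric
is always assumed non-degenerate. Every such background is a direct
product of indecomposable ones, in a sense made precise in section
\ref{second}. The case $N=1$ is that of \cite{K2} and involves no
condition.

\emph{In an indecomposable background with $N\geq2$ the D1-brane is
integrable for all $\Pi$ if and only if, after relabelling the $g_r$,
the couplings belong to one of the families}
\begin{align}
\mathrm{(I)}\quad
&h_{rs}=\frac{\im(\bar u_ru_s)}{z_r-z_s}\ ,\qquad
\mG_{rs}=\frac{u_ru_s}{z_r-z_s}\ ,\label{famI}\\
\mathrm{(II)}\quad
&h_{0i}=\frac{m_i}{z_0-z_i}\ ,\quad h_{ij}=0\ ,\quad
\mG_{0i}=\xi h_{0i}\ ,\quad
\mG_{ij}=\frac{\zeta\,m_im_j}{z_i-z_j}\ ,\label{famII}\\
\mathrm{(III)}\quad
&N=3\ ,\quad h_{rs}=c\mu_r\mu_s\ ,\quad
\mG_{rs}=\frac{2h_{rs}}{w_r-w_s}\ ,\quad w_0=w_1+w_2+w_3\ .
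\label{famIII}
\end{align}
Here $r,s=0,\dots,N$ and $i,j=1,\dots,N$. The $z_r$ are distinct real
numbers, $m_i$ and $\mu_r$ are real and non-zero, and $c=\pm1$. The
numbers $u_r\neq0$, $\zeta\neq0$ and $\xi$ are complex. Finally
$|w_i|=1$ and $w_i\neq\pm w_j$ for $i\neq j$.

The statement is stronger in both directions than this formulation
suggests. For necessity it is enough that the brane be integrable at
three values of $\Pi$ outside an explicit finite set, and two values do
not suffice. For compact $G$ even the ansatz for the Lax connection can
be dropped, because outside the list the first non-local charge fails to
exist. For sufficiency we give the Lax connection for every $\Pi$ and
prove that the charges commute.

At a fixed generic $\Pi$ the sigma models that occur are those of
\cite{DLMV1,DLMV2}, and their Lax connection and twist function are due
to these authors. What is new is that there are no other models, that a
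whole ellipse of them can share one metric, and the list of all such
ellipses. In particular, every generic model of \cite{DLMV1} turns out
to be one charge sector of a background in which all $(p,q)$-strings are
integrable. To our knowledge these are the first indecomposable group
manifold backgrounds with this property and with linearly independent
$H$ and $F$.

Our analysis is classical and bosonic. As in the general discussion of
\cite{K2}, we treat the background fields as free couplings and do not
impose the supergravity equations. When we do impose them on
$AdS_3\times S^3\times S^3\times S^1$, the classification singles out
the standard mixed flux solution, so the new families are not realized
there. It would be interesting to study backgrounds with less symmetry,
such as the deformations in \cite{DMV}, and the supersymmetric theory.

In section \ref{second} we derive the equations of motion and find all
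integrable models at fixed $\Pi$. In section \ref{third} we let $\Pi$
vary and prove the classification. Section \ref{fourth} contains the
Hamiltonian analysis, and section \ref{fifth} gives examples and the
application to supergravity.

\section{D1-brane on Group Manifold}\label{second}

Let $g_{\alpha\beta}$, $b_{\alpha\beta}$ and $c_{\alpha\beta}$ be the
pull-backs of the metric, $B$ and $C^{(2)}$. The action is
\begin{equation}
S=T_{D1}\int d\tau d\sigma\left[-e^{-\Phi}\sqrt{-\det g-\mF^2}
+C^{(0)}\mF+c_{\tau\sigma}\right]\ ,
\end{equation}
where $\mF=2\pi\alpha'(\partial_\tau A_\sigma-\partial_\sigma A_\tau)
+b_{\tau\sigma}$ and $T_{D1}=1/2\pi\alpha'$. The equations for
$A_\alpha$ say that the electric flux
$\Pi=C^{(0)}+e^{-\Phi}\mF/\sqrt{-\det g-\mF^2}$ is constant. We define
$\mT>0$ and $\theta$ by
\begin{equation}\label{theta}
\Pi-C^{(0)}+ie^{-\Phi}=\mT e^{i\theta}\ .
\end{equation}
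Then $\mF=\cos\theta\sqrt{-\det g}$, and a Legendre transformation in
$\partial_\tau A_\sigma$ gives the well known string action
\cite{Schmidhuber,K2,K3}
\begin{equation}\label{SPi}
S_\Pi=T_{D1}\int d\tau d\sigma\left[-\mT\sqrt{-\det g}
+\Pi b_{\tau\sigma}+c_{\tau\sigma}\right]\ .
\end{equation}
This string has tension $T=T_{D1}\mT$ and moves in the effective three
form
\begin{equation}
\frac{\Pi H+F}{\mT}=\re(e^{i\theta}\mG)\ .
\end{equation}
We take $\theta\in[0,\pi)$, where $\theta=0$ is the limit of the
fundamental string.

Let $G$ be a connected real Lie group whose Lie algebra has a simple
complexification, for example $SU(n)$ or $SL(2,R)$. We normalize
$\Omega(X,Y,Z)=K(X,[Y,Z])$ on left-invariant vectors. The target space
is $G^{N+1}/G$ with $g_r\sim g_r\gamma$. In the gauge $g_0=1$ it is
$G^N$, and the symmetry consists of the $N$ left multiplications and one
common right multiplication. Further factors, such as a time direction
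or $AdS_3$, couple only through the Virasoro constraints and can be
added freely.

By Schur's lemma the metric in (\ref{bg}) is the most general invariant
one. A closed invariant three form is a combination of the
$\Omega(g_ig_0^{-1})$ and the exterior derivative of an invariant two
form.\footnote{For compact $G$ this follows by averaging. The statement
is algebraic and holds for all real forms.} The Polyakov-Wiegmann
identity
\begin{equation}\label{PW}
\Omega(g_rg_s^{-1})=\Omega(g_r)-\Omega(g_s)+dK(J^r\wedge J^s)
\end{equation}
then shows that the flux in (\ref{bg}) is also the most general one.

Thus (\ref{SPi}) is a sum of principal chiral models with Wess-Zumino
terms, one for each $g_rg_s^{-1}$. Their couplings combine into
\begin{equation}
\rho_{rs}=h_{rs}+k_{rs}\ ,\qquad
k_{rs}=\re(e^{i\theta}\mG_{rs})\ ,\qquad r\neq s\ .
\end{equation}
We work in conformal gauge with
$\partial_\pm=\partial_\tau\pm\partial_\sigma$. A single field $g$ with
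couplings $h,k$ obeys
$(h+k)\partial_+(\partial_-g\,g^{-1})
+(h-k)\partial_-(\partial_+g\,g^{-1})=0$.
Varying $g_r$ from the left we therefore obtain
\begin{eqnarray}\label{eom}
&&E^r\equiv g_r^{-1}\left[\partial_+(g_rI^r_-g_r^{-1})
+\partial_-(g_rI^r_+g_r^{-1})\right]g_r=0\ ,\nonumber\\
&&I^r_-=\sum_s\rho_{rs}(J^r_--J^s_-)\ ,\qquad
I^r_+=\sum_s\rho_{sr}(J^r_+-J^s_+)\ .
\end{eqnarray}
It is convenient to introduce
\begin{equation}
Y_{rs}=\partial_+J^s_--\partial_-J^r_++[J^r_+,J^s_-]\ .
\end{equation}
The Maurer-Cartan equation is $Y_{rr}=0$. With its help we find
\begin{equation}\label{EY}
E^r=\sum_s(\rho_{sr}Y_{sr}-\rho_{rs}Y_{rs})\ ,\qquad
\sum_r\lambda_rE^r=\sum_{r\neq s}\rho_{rs}(\lambda_s-\lambda_r)Y_{rs}\ .
\end{equation}
In the gauge $g_0=1$ we have
\begin{equation}\label{Ygauge}
\partial_+J^i_-=Y_{0i}\ ,\qquad \partial_-J^i_+=-Y_{i0}\ ,\qquad
[J^i_+,J^j_-]=Y_{ij}-Y_{0j}-Y_{i0}\ .
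\end{equation}
So the $N(N+1)$ quantities $Y_{rs}$, $r\neq s$, are an invertible linear
recombination of the $\partial_+J^i_-$ and the $[J^i_+,J^j_-]$, and they
are linearly independent. Since the metric is non-degenerate, the
equations (\ref{eom}) fix $\partial_+J^i_-$ and leave the values of
$J^i_\pm$ at a point arbitrary. Hence a constant linear combination of
the $Y_{rs}$ vanishes on all solutions of (\ref{eom}) exactly when it
equals $\sum_r\lambda_rE^r$ for some constants $\lambda_r$.

Now consider the connection
\begin{equation}\label{ansatz}
L_\pm=\sum_r\alpha^\pm_rJ^r_\pm\ ,\qquad \sum_r\alpha_r^\pm=1\ ,
\end{equation}
with complex constants $\alpha^\pm_r$. This is the most general Lorentz
covariant connection in the complexified Lie algebra of $G$ that is
linear in derivatives and respects the symmetry. It is the ansatz used
in \cite{K2,LT}. Its curvature is
$\sum_{r,s}\alpha^+_r\alpha^-_sY_{rs}$. By (\ref{EY}) it is flat on
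shell if and only if
\begin{equation}\label{master}
\alpha^+_r\alpha^-_s=\rho_{rs}(\lambda_s-\lambda_r)\ ,\qquad r\neq s\ ,
\end{equation}
for some $\lambda$, and the curvature is then $\sum_r\lambda_rE^r$. We
call the brane \emph{integrable at $\theta$} if (\ref{eom}) is
equivalent to the flatness of some set of connections (\ref{ansatz}).
This holds when the vectors $\lambda$ that occur in (\ref{master}) span
$\mathbb{C}^{N+1}$, and it requires at least one non-constant $\lambda$.
We do not demand a spectral parameter, since it will appear by itself.

To solve (\ref{master}) we draw a graph with vertices $0,\dots,N$,
joining $r$ and $s$ when $(h_{rs},\mG_{rs})\neq(0,0)$. It is connected
because the metric is non-degenerate. If removing a vertex $r$
disconnects it, then in the gauge $g_r=1$ the sigma model splits into
two decoupled models of the same type. Hence every background is a
direct product of backgrounds whose graphs have no such cut vertex. We
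call these \emph{indecomposable} and from now on treat one of them.

We call $\theta$ \emph{regular} if $\rho_{rs}\rho_{sr}\neq0$ on every
edge. Each edge excludes at most two values of $\theta$, namely those
where $k_{rs}=\pm h_{rs}$.

Let $\theta$ be regular, and suppose that (\ref{master}) has a solution
with non-constant $\lambda$. Put $S_\pm=\{r:\alpha^\pm_r\neq0\}$. The
left side of (\ref{master}) is non-zero exactly when $r\in S_+$ and
$s\in S_-$. The right side is non-zero exactly when $r,s$ are joined and
$\lambda_r\neq\lambda_s$. The latter condition is symmetric in $r,s$,
and by connectedness it holds for some edge. Both ends of this edge lie
in $S_+\cap S_-$. Pairing any element of $S_+$ or $S_-$ with one of
these ends shows that $S_+=S_-\equiv S$.

Thus any two vertices of $S$ are joined and have different $\lambda$,
while $\lambda$ is constant along all other edges. A connected component
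of the complement of $S$ would therefore be attached to exactly one
vertex of $S$, which would be a cut vertex. So $S$ contains all
vertices, and $\rho_{rs}=\alpha^+_r\alpha^-_s/(\lambda_s-\lambda_r)$.

It follows that the real matrix
\begin{equation}
W_{rs}=1/\rho_{rs}\quad(r\neq s)\ ,\qquad W_{rr}=0
\end{equation}
has rank two. We can then write $W_{rs}=p_r\wedge q_s$ with non-zero
vectors $p_r,q_s\in\mathbb{R}^2$, and $W_{rr}=0$ makes $q_r$ parallel to
$p_r$. In a generic basis $p_r=(z_r,1)/a_r$ and $q_r=(z_r,1)/b_r$, so
that
\begin{equation}\label{cauchy}
\rho_{rs}=\frac{a_rb_s}{z_r-z_s}
\end{equation}
with distinct real $z_r$ and real $a_r,b_r$. These are the models of
\cite{DLMV1}, where $z_0$ is placed at infinity.

Conversely, suppose that (\ref{cauchy}) holds. Here some of the
$a_r,b_r$ may vanish. We define
\begin{equation}
\varphi_+(z)=\sum_r\frac{a_r}{z-z_r}\ ,\qquad
\varphi_-(z)=\sum_r\frac{b_r}{z-z_r}\ ,
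\end{equation}
which are not identically zero because the metric is not. The connection
\begin{equation}\label{lax}
L_+(z)=\frac{1}{\varphi_+(z)}\sum_r\frac{a_rJ^r_+}{z-z_r}\ ,\qquad
L_-(z)=\frac{1}{\varphi_-(z)}\sum_r\frac{b_rJ^r_-}{z-z_r}
\end{equation}
satisfies (\ref{master}) with
\begin{equation}\label{lambda}
\lambda_r=-\frac{1}{\varphi_+(z)\varphi_-(z)(z-z_r)}\ ,
\end{equation}
as one sees by partial fractions. These vectors span $\mathbb{C}^{N+1}$
as $z$ varies, so the brane is integrable. For $N=1$ any $\rho$ has the
form (\ref{cauchy}), and we recover the result of \cite{K2}.

For compact $G$ the necessity of (\ref{cauchy}) does not depend on the
ansatz (\ref{ansatz}). In the gauge $g_0=1$ the Noether current of
$g_0$ is the closed one form $j_\pm=\mp I^0_\pm$. The bilocal charge of
L\"uscher and Pohlmeyer \cite{LP} requires a local one form $\nu$ such
that on shell
\begin{equation}\label{LP}
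[j_+,j_-]+\partial_+\nu_--\partial_-\nu_+=0\ .
\end{equation}
We allow $\nu$ to be any polynomial in derivatives of the fields, with
smooth functions on $G^N$ as coefficients. The equations of motion are
invariant under separate rescalings of the two light-cone coordinates.
We may therefore keep only the part of $\nu_\pm$ that is linear in
$J^i_\pm$ and contains no other derivatives. Averaging over $G^{N+1}$
and using Schur's lemma, we arrive at
$\nu_\pm=\sum_i\gamma_i^\pm J^i_\pm$ with constant $\gamma^\pm_i$.

Now the left side of (\ref{LP}) is a constant combination of the
$Y_{rs}$, so it equals $\sum_r\lambda_rE^r$. By (\ref{Ygauge}) the
coefficients of $Y_{ij}$ give
\begin{equation}
\rho_{i0}\rho_{0j}=\rho_{ij}(\lambda_i-\lambda_j)\ ,\qquad i\neq j\ .
\end{equation}
For regular $\theta$ the neighbours of the vertex $0$ are thus mutually
joined and have distinct $\lambda$, and $\lambda$ is constant along
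every edge with an end that is neither $0$ nor a neighbour of $0$. As
before, the absence of cut vertices forces every $i$ to be a neighbour
of $0$. Then $W_{rs}=p_r\wedge q_s$ with $p_i=W_{i0}(\lambda_i,1)$,
$q_i=W_{0i}(\lambda_i,1)$ and $p_0=-q_0=(1,0)$. This gives
(\ref{cauchy}) again.

To summarize, in an indecomposable background the brane is integrable at
a regular $\theta$ if and only if its couplings have the form
(\ref{cauchy}). This answers the question raised in \cite{LT} for all
$N$, at regular couplings. If (\ref{cauchy}) fails and $G$ is compact,
the bilocal charge does not exist.

\section{Integrability for Arbitrary Electric Flux}\label{third}

We first check that the three families are integrable at every $\theta$.
Then we show that there are no others.

For family (I) we write
\begin{equation}\label{chi}
u_r=\ell_re^{i\beta_r}\ ,\qquad
\chi_r=\frac{\pi}{4}-\beta_r-\frac{\theta}{2}\ ,
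\end{equation}
with real $\ell_r,\beta_r$. Then
$\im(\bar u_ru_s)=\ell_r\ell_s\sin(\chi_r-\chi_s)$ and
$\re(e^{i\theta}u_ru_s)=\ell_r\ell_s\sin(\chi_r+\chi_s)$. Hence
(\ref{cauchy}) holds for all $\theta$ with
\begin{equation}\label{abI}
a_r=\sqrt2\,\ell_r\sin\chi_r\ ,\qquad b_r=\sqrt2\,\ell_r\cos\chi_r\ .
\end{equation}
A change of the electric flux rotates all vectors $(a_r,b_r)$ by a
common angle. The metric depends only on the determinants
$a_rb_s-a_sb_r$ and does not change. Clearly any model (\ref{cauchy})
with non-zero $a_r,b_r$ is obtained in this way, at any prescribed
$\theta$.

For family (II) we put $x=\re(\xi e^{i\theta})$ and
$\kappa=\re(\zeta e^{i\theta})$. If $\kappa\neq0$, then (\ref{cauchy})
holds with
\begin{equation}
a_0=1+x\ ,\quad b_0=\frac{x-1}{\kappa}\ ,\quad
a_i=\kappa m_i\ ,\quad b_i=m_i\ .
\end{equation}
At the one value of $\theta$ where $\kappa=0$, the model is a product of
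$N$ one-factor models and is integrable as well.

For family (III) we write $w_i=-ie^{-2i\beta_i}$, define $\chi_i$ by
(\ref{chi}), and put
\begin{equation}\label{tIII}
t_i=\tan\chi_i\ ,\qquad t_0=-t_1t_2t_3\ .
\end{equation}
Direct substitution gives
\begin{eqnarray}\label{xIII}
\re\frac{2e^{i\theta}}{w_i-w_j}
&=&\frac{\sin(\chi_i+\chi_j)}{\sin(\chi_i-\chi_j)}
=\frac{t_i+t_j}{t_i-t_j}\ ,\nonumber\\
\re\frac{2e^{i\theta}}{w_0-w_1}
&=&-\frac{\cos(\chi_2+\chi_3)}{\cos(\chi_2-\chi_3)}
=\frac{t_0+t_1}{t_0-t_1}\ ,
\end{eqnarray}
and similarly for cyclic permutations of $1,2,3$. So (\ref{cauchy})
holds with
\begin{equation}
z_r=t_r\ ,\qquad a_r=2c\mu_rt_r\ ,\qquad b_r=\mu_r\ .
\end{equation}
Since $w_i\neq\pm w_j$, the $t_r$ are finite and distinct except at
three values of $\theta$. At each of these exactly one $t_i$ is zero or
infinite.

World-sheet parity acts as $\theta\to\theta+\pi$, $t_i\to-1/t_i$, so it
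is enough to consider $t_1\to0$. The connection (\ref{lax}) then has two
finite limits, one at fixed $z$ and one at fixed $y=z/t_1$. Both solve
(\ref{master}) by continuity. By (\ref{lambda}), their vectors $\lambda$
are non-zero multiples of
\begin{equation}
\left(\frac1z,\frac1z,\frac{1}{z-t_2},\frac{1}{z-t_3}\right)\ ,\qquad
\left(\frac{1}{y+t_2t_3},\frac{1}{y-1},0,0\right)\ .
\end{equation}
Together they span $\mathbb{C}^4$, so these values of $\theta$ are
integrable too.

We turn to the converse. Let $N\geq2$, and assume that (\ref{cauchy})
holds at three distinct regular values $\theta_1,\theta_2,\theta_3$,
with data that may depend on the value. In particular the graph is
complete. We will use repeatedly that a linear form in
$(\cos\theta,\sin\theta)$ is fixed by two of these values, and a
quadratic form by three.

At each of the three values, (\ref{cauchy}) has the following
consequences. With $R_r=a_r/b_r$,
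\begin{equation}\label{hR}
h_{rs}=\frac{b_rb_s(R_r-R_s)}{2(z_r-z_s)}\ ,\qquad
k_{rs}=\frac{b_rb_s(R_r+R_s)}{2(z_r-z_s)}\ .
\end{equation}
Moreover, for $s\neq t$ and $r,r'\notin\{s,t\}$,
\begin{equation}\label{minor}
W_{rr'}=\frac{W_{rs}W_{tr'}}{W_{ts}}+\frac{W_{rt}W_{sr'}}{W_{st}}\ .
\end{equation}
For $r=r'$ this says
$\rho_{rs}\rho_{st}\rho_{tr}+\rho_{sr}\rho_{ts}\rho_{rt}=0$. If we label
the oriented edges $rs,st,tr$ by $1,2,3$, it becomes
\begin{equation}\label{tri}
h_1h_2h_3+h_1k_2k_3+h_2k_3k_1+h_3k_1k_2=0\ .
\end{equation}
This is the cubic condition known for $N=2$ \cite{LT}. Its left side is
a quadratic form in $(\cos\theta,\sin\theta)$, so (\ref{tri}) holds for
all $\theta$. Equivalently,
\begin{equation}\label{T12}
h_1\mG_2\mG_3+\mathrm{cycl.}=0\ ,\qquad
2h_1h_2h_3+\re(h_1\mG_2\bar\mG_3+\mathrm{cycl.})=0\ .
\end{equation}

We write $r\sim s$ if $r=s$ or $h_{rs}=0$. By (\ref{hR}) this means
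$R_r=R_s$, so it is an equivalence relation, and there are at least two
classes. For $r\not\sim s$ we define $\xi_{rs}=\mG_{rs}/h_{rs}$. If
$r\neq r'$ are in one class and $s$ is in another, then
$\mG_{rr'}\neq0$, and the first equation in (\ref{T12}) gives
$\xi_{rs}=\xi_{r's}$. Thus $\xi_{rs}$ depends only on the classes of $r$
and $s$.

The following observation will be used twice. Suppose that
\begin{equation}\label{xibeta}
\xi_{rs}=\frac{e^{i(\beta_r+\beta_s)}}{\sin(\beta_s-\beta_r)}
\qquad\mbox{for all }r\not\sim s\ ,
\end{equation}
with real $\beta_r$ that depend only on the class. Then
$k_{rs}/h_{rs}=\sin(\chi_r+\chi_s)/\sin(\chi_r-\chi_s)$. By regularity,
$\tan\chi_r$ is finite and non-zero at $\theta_1$. Comparison with
(\ref{hR}) shows that there $R_r/\tan\chi_r$ does not depend on $r$. A
common rescaling of all $a_r$ and $z_r$ makes this ratio equal to one,
so $(a_r,b_r)$ has the form (\ref{abI}) for some $\ell_r$. The member of
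family (I) with these $z_r$ and $u_r=\ell_re^{i\beta_r}$ has the same
$\rho(\theta_1)$ as our background. Hence it has the same $h_{rs}$, and
by (\ref{xibeta}) the same $\mG_{rs}$ for $r\not\sim s$. We call it the
\emph{matching member}. Only the $\mG_{rr'}$ inside the classes remain
to be compared.

\medskip\noindent\emph{At least three classes.}
For three vertices in different classes, (\ref{T12}) reads
\begin{equation}
\xi_1\xi_2+\xi_2\xi_3+\xi_3\xi_1=0\ ,\qquad
\re(\xi_1\bar\xi_2+\xi_2\bar\xi_3+\xi_3\bar\xi_1)=-2\ .
\end{equation}
If one $\xi$ vanished, the first equation would make a second one
vanish, contradicting the second equation. So
$1/\xi_1+1/\xi_2+1/\xi_3=0$, and therefore
\begin{equation}
\xi_{rs}=\frac{2}{w_r-w_s}
\end{equation}
for distinct points $w_r\in\mathbb{C}$, one for each class.

Consider a triangle with complex sides $d_1+d_2+d_3=0$ and area $A$. The
cosine rule and Heron's formula give
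$\sum_{\mathrm{cycl.}}|d_3|^2\re(\bar d_1d_2)=-8A^2$. Its circumradius
is $\varrho=|d_1d_2d_3|/4A$, and so
\begin{equation}
\sum_{\mathrm{cycl.}}\re\frac{4}{d_1\bar d_2}=-\frac{2}{\varrho^2}\ .
\end{equation}
The second equation therefore says that \emph{any three of the points
$w_r$ lie on a circle of radius one}.

Such sets are described by Johnson's circle theorem \cite{Johnson}, and
the argument is short. Translate so that three of the points,
$w_1,w_2,w_3$, lie on $|w|=1$, and suppose that $w_0$ does not. For each
pair $i,j$, the point $w_0$ lies on the other unit circle through $w_i$
and $w_j$, whose centre is $w_i+w_j\neq0$. The unit circles with centres
$w_1+w_2$ and $w_1+w_3$ meet only in $w_1$ and $w_1+w_2+w_3$. Hence
$w_0=w_1+w_2+w_3$, and there is no other point off the circle. A fourth
point $w_4$ on the circle would give $w_0=w_1+w_2+w_4$ as well, which is
impossible. So either all points lie on one unit circle, or there are
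exactly four points and they are as in (\ref{famIII}).

In the first case we write $w_r=-ie^{-2i\beta_r}$, which gives
(\ref{xibeta}). For $r\sim r'$, $r\neq r'$, choose $s,t$ in two other
classes. Then (\ref{minor}) expresses $\rho_{rr'}$ through couplings
between different classes. It holds at $\theta_1$ and $\theta_2$ for our
background. It also holds there for the matching member, whose $a_r,b_r$
are non-zero because its couplings between classes are. So the two
values of $\mG_{rr'}$ agree, and we are in family (I).

In the second case choose representatives $0,1,2,3$ of the four classes.
By (\ref{xIII}) and (\ref{hR}), at each of the three values of $\theta$
the $R_r$ are proportional to the $t_r$ of (\ref{tIII}). Therefore
\begin{equation}\label{pluck}
(z_0-z_1)(z_2-z_3)\ \propto\ \frac{(t_0-t_1)(t_2-t_3)}{h_{01}h_{23}}
\ \propto\
\frac{\cos(\theta+2\beta_1)\sin(2\beta_3-2\beta_2)}{h_{01}h_{23}}\ .
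\end{equation}
The non-zero factors of proportionality are the same for the three
cyclic permutations of $1,2,3$. The three left sides add up to zero.
Since the right sides are linear in $(\cos\theta,\sin\theta)$, we obtain
\begin{equation}
\sum_{\mathrm{cycl.}}
\frac{e^{2i\beta_1}\sin(2\beta_3-2\beta_2)}{h_{01}h_{23}}=0\ .
\end{equation}
The plane vectors $e^{2i\beta_i}$ are pairwise non-parallel. Up to scale
they obey just one real linear relation, namely
$\sum_{\mathrm{cycl.}}e^{2i\beta_1}\sin(2\beta_3-2\beta_2)=0$. It
follows that
\begin{equation}
h_{01}h_{23}=h_{02}h_{13}=h_{03}h_{12}\ ,
\end{equation}
which is equivalent to $h_{rs}=c\mu_r\mu_s$.

By (\ref{pluck}), the cross ratio of $z_0,\dots,z_3$ now equals that of
$t_0,\dots,t_3$, for any choice of representatives. Two vertices of one
class would then have the same $z_r$, which is excluded. So $N=3$ and we
are in family (III).

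\medskip\noindent\emph{Two classes.}
Call the classes $A$ and $B$. There is a single number $\xi=\xi_{rs}$
for $r\in A$, $s\in B$. With $x=\re(\xi e^{i\theta})$ we have
$\rho_{rs}=h_{rs}(1+x)$ and $\rho_{sr}=h_{rs}(1-x)$.

Suppose first that both classes have at least two elements. For distinct
$r,r'\in A$ and distinct $s,t\in B$, equation (\ref{minor}) gives
\begin{equation}\label{factor}
1-x^2=\left(\frac{1}{h_{rs}h_{r't}}-\frac{1}{h_{rt}h_{r's}}\right)
k_{rr'}k_{ts}\ .
\end{equation}
This is an equality of quadratic forms, so it holds for all $\theta$.
The right side has a real zero, hence $|\xi|\geq1$. We can therefore
write $\xi$ in the form (\ref{xibeta}) with two angles
$\beta_A,\beta_B$, and then
\begin{equation}
1-x^2=-\frac{\sin2\chi_A\,\sin2\chi_B}{\sin^2(\beta_B-\beta_A)}\ .
\end{equation}
By uniqueness of factorization in (\ref{factor}), all $k_{rr'}$ are
constant multiples of one of the linear forms $\sin2\chi_A$,
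$\sin2\chi_B$, and all $k_{st}$ are multiples of the other. The
replacement $(\beta_A,\beta_B)\to(\beta_B+\pi/2,\beta_A-\pi/2)$
preserves $\xi$ and exchanges the two forms up to sign. So we may assume
$k_{rr'}\propto\sin2\chi_A$ and $k_{st}\propto\sin2\chi_B$. By
(\ref{abI}) the matching member has the same dependence on $\theta$, and
it has the same non-zero values at $\theta_1$. We are again in family
(I).

Finally let $A=\{0\}$. From (\ref{hR}) at $\theta_1$ we read off that
$m_i\equiv h_{0i}(z_0-z_i)$ is proportional to $b_i$. Hence
$k_{ij}(\theta_1)$ is a common multiple of $m_im_j/(z_i-z_j)$. For
$N=2$ this already gives (\ref{famII}). For $N\geq3$ put
$\kappa_{ij}=k_{ij}/(h_{0i}h_{0j})$. Equation (\ref{minor}) with
$(r,r',s,t)=(i,j,0,l)$ becomes
\begin{equation}
\kappa_{ij}\kappa_{jl}+\kappa_{jl}\kappa_{li}+\kappa_{li}\kappa_{ij}=0\ ,
\end{equation}
and again this holds for all $\theta$. The non-zero linear form
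$\kappa_{li}$ thus divides $\kappa_{ij}\kappa_{jl}$, so it is
proportional to one of the two factors. The equation then makes all
three forms proportional. Consequently all $k_{ij}$ are multiples of one
linear form, and we are in family (II).

\medskip
This completes the classification. Integrability at three regular values
of the electric flux puts the background into one of the families
(\ref{famI})--(\ref{famIII}), and these are integrable at all values.

The number three cannot be lowered. Take $N=2$, $h_{rs}=1$ and
\begin{equation}
(k_{01},k_{12},k_{20})=(\cos\theta+\sin\theta)\,(2,-\tfrac12,0)\ .
\end{equation}
For $N=2$ and regular $\theta$, equation (\ref{tri}) is the same as
$\det W=0$, and hence the same as integrability. In this example it
holds only at $\theta=0$ and $\theta=\pi/2$.

\section{Poisson Brackets of Lax Connection}\label{fourth}

The momentum conjugate to $A_\sigma$ is $\Pi$, and the Gauss constraint
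is $\partial_\sigma\Pi\approx0$. The Lax connection does not contain
$A_\sigma$. In its Poisson brackets $\Pi(\sigma)$ is therefore a
spectator, and on the constraint surface we may treat it as a constant.
The remaining calculation is the affine Gaudin algebra of \cite{DLMV2}.
We give it in a form that keeps all $N+1$ fields, for a closed brane.

By (\ref{PW}), the effective three form is
$\sum_rk_r\Omega(g_r)$ with $k_r=\sum_sk_{rs}$, plus an exact part. The
exact part contributes $T\sum_{r,s}k_{rs}K(J^r_\tau,J^s_\sigma)$ to the
Lagrangian. Let $X^r$ be the momentum conjugate to
$\delta g_r=g_r\epsilon$, with the contribution of the Wess-Zumino term
$k_r\Omega(g_r)$ subtracted. In conformal gauge
\begin{equation}\label{X}
X^r=T\sum_s\left[h_{rs}(J^r_\tau-J^s_\tau)+k_{rs}J^s_\sigma\right]\ .
\end{equation}
We write $\la A,B\ra=\oint d\sigma\,K(A,B)$, use a prime on a function
for $\partial_\sigma$, and smear with smooth periodic functions
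$\epsilon,\eta$. The canonical brackets give
\begin{eqnarray}
\{\la\epsilon,X^r\ra,\la\eta,X^r\ra\}
&=&\la[\epsilon,\eta],\,Tk_rJ^r_\sigma-X^r\ra\ ,\nonumber\\
\{\la\epsilon,X^r\ra,\la\eta,J^r_\sigma\ra\}
&=&-\la[\epsilon,\eta],J^r_\sigma\ra+\la\epsilon,\eta'\ra\ .
\end{eqnarray}
The $J^r_\sigma$ commute among themselves, and variables with different
$r$ commute. The term with $k_r$ is the usual contribution of the three
form to the bracket of two kinetic momenta.

For $\mJ^r=X^r+Tk_rJ^r_\sigma$ the first bracket becomes
\begin{equation}
\{\la\epsilon,\mJ^r\ra,\la\eta,\mJ^r\ra\}
=-\la[\epsilon,\eta],\mJ^r\ra+2Tk_r\la\epsilon,\eta'\ra\ ,
\end{equation}
and the second keeps its form. Equation (\ref{X}) implies the constraint
$\sum_r\mJ^r\approx0$. It is first class because $\sum_rk_r=0$, and it
generates the identification $g_r\sim g_r\gamma$.

Now let (\ref{cauchy}) hold, and put $L_\sigma=\frac12(L_+-L_-)$.
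Expanding (\ref{lax}) in partial fractions and using (\ref{X}), we find
\begin{eqnarray}\label{gaudin}
\varphi(z)\equiv T\varphi_+(z)\varphi_-(z)
&=&\sum_r\left[\frac{Ta_rb_r}{(z-z_r)^2}+\frac{2Tk_r}{z-z_r}\right]\ ,
\nonumber\\
\varphi(z)L_\sigma(z)
&=&\sum_r\left[\frac{Ta_rb_rJ^r_\sigma}{(z-z_r)^2}
+\frac{\mJ^r}{z-z_r}\right]\ .
\end{eqnarray}
For two spectral parameters $z,y$ we use the identity
\begin{equation}
\frac{1}{(z-z_r)(y-z_r)}
=\frac{1}{y-z}\left(\frac{1}{z-z_r}-\frac{1}{y-z_r}\right)
\end{equation}
and its derivative with respect to $z_r$. The result is
\begin{equation}\label{maillet}
\{\la\epsilon,L_\sigma(z)\ra,\la\eta,L_\sigma(y)\ra\}
=\frac{1}{y-z}\left[\frac{Q_z(\epsilon,\eta)}{\varphi(y)}
-\frac{Q_y(\epsilon,\eta)}{\varphi(z)}\right]\ ,
\end{equation}
where
\begin{equation}
Q_z(\epsilon,\eta)=\la\epsilon,\eta'+[L_\sigma(z),\eta]\ra
=-\la\epsilon'+[L_\sigma(z),\epsilon],\eta\ra\ .
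\end{equation}
This is a Maillet bracket \cite{Maillet} with twist function $\varphi$.
In the same way we obtain
$\{\la\epsilon,L_\sigma(z)\ra,\la\eta,\sum_r\mJ^r\ra\}
=Q_z(\epsilon,\eta)$.

Let $M(z)$ be the monodromy of $\partial_\sigma+L_\sigma(z)$ in any
finite dimensional representation. The functional derivative of
$\tr\,M(z)$ with respect to $L_\sigma(z)$ is a smooth periodic function
$\epsilon$ obeying $\epsilon'+[L_\sigma(z),\epsilon]=0$. Hence
$Q_z(\epsilon,\cdot)=0$. Likewise $Q_y(\cdot,\eta)=0$ when $\eta$ is the
functional derivative of $\tr\,M(y)$. The traces are therefore gauge
invariant, and
\begin{equation}
\{\tr\,M(z),\tr\,M(y)\}=0\ .
\end{equation}
No regularization is needed here, since (\ref{maillet}) is only
evaluated on smooth functions.

The one form $L$ is flat for any world-sheet metric, when its components
are taken along the null directions of that metric. So the traces are
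conserved for any choice of the Lagrange multipliers, and they commute
weakly with the Virasoro constraints.

At the three special values of $\theta$ in family (III), the traces of
both limiting connections commute, with each other as well, by
continuity. At the special value in family (II) the argument applies to
each factor. In summary, in all three families and for every electric
flux, the charges generated by the Lax connection are in involution.

\section{Explicit Examples}\label{fifth}

The forms $H$ and $F$ are linearly dependent exactly when all $\mG_{rs}$
have the same phase up to sign. With three or more classes this would
make the points $w_r$ collinear, which is impossible. The fluxes are
therefore independent in family (III), and in family (I) as soon as the
$\beta_r$ take three values modulo $\pi$. In family (II) they are
independent when $\xi/\zeta$ is not real. In these cases no $SL(2,R)$
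transformation removes one of them.

In family (I) the twist function follows from (\ref{abI}) and
(\ref{theta}). For real $z$,
\begin{equation}
\varphi(z)=T_{D1}\,\re\left[(\Pi-C^{(0)}+ie^{-\Phi})
\Big(\sum_r\frac{u_r}{z-z_r}\Big)^2\right]\ .
\end{equation}
It is linear in the electric flux, and the positions of its poles are
fixed. When $\re(e^{i\theta}u_r^2)=0$, either $a_r$ or $b_r$ vanishes.
One component of $I^r$ is then zero, and (\ref{eom}) says that the other
component of $g_rI^rg_r^{-1}$ is chiral. This happens for one value of
$\theta$ for each $r$, and it generalizes the Wess-Zumino-Witten points
found in \cite{K2}.

There are many Riemannian examples with compact $G$ and positive $K$.
All $h_{rs}$ are positive if $\ell_r>0$, $z_0<\dots<z_N$ and
$\pi>\beta_0>\dots>\beta_N>0$. The choice $u_r=z_r+i$ gives the normal
metric $h_{rs}=1$. With $\Phi=C^{(0)}=0$ the coefficients of the fluxes
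are then
\begin{equation}
H_{rs}=\frac{z_rz_s-1}{z_r-z_s}\ ,\qquad
F_{rs}=-\frac{z_r+z_s}{z_r-z_s}\ .
\end{equation}
For $G=SU(2)$ and $N=2$ this is the nearly K\"ahler metric on
$S^3\times S^3$. Taking $(z_0,z_1,z_2)=(0,1,-1)$ we get
$(k_{01},k_{12},k_{20})=(\cos\theta+\sin\theta,-\cos\theta,
\cos\theta-\sin\theta)$, and (\ref{tri}) is easily checked for all
$\theta$.

Family (II) keeps the bi-invariant metric
$\sum_ih_{0i}K(J^i,J^i)$ in the gauge $g_0=1$. Its simplest members have
$N=2$ and
\begin{equation}
H=n_1\left[h_{01}\Omega(g_1)+h_{02}\Omega(g_2)\right]\ ,\qquad
F=n_2\,\Omega(g_1g_2^{-1})\ .
\end{equation}
The constants $n_1$, $n_2\neq0$, $\Phi$ and $C^{(0)}$ are arbitrary.

Family (III) behaves differently, because the poles of its twist
function move with the electric flux. By (\ref{pluck}) their cross ratio
is a constant multiple of $\cos(\theta+2\beta_1)/\cos(\theta+2\beta_2)$,
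which is a M\"obius function of $\Pi$. The three special values of
$\Pi$ are the three degenerations of the sphere with four marked points.

Finally we apply the classification to type IIB solutions on
$AdS_3\times S^3\times S^3\times S^1$ that are invariant under
$SO(2,2)\times SU(2)^3\times U(1)$. We take $K_{AB}=\delta_{AB}$ and
structure constants $\epsilon_{ABC}$. Let $e_1,e_2,e_3$ be the
elementary symmetric functions of $h_{01},h_{12},h_{20}$. Positivity of
the metric means $e_1,e_2>0$.

In the gauge $g_0=1$ the metric on $S^3\times S^3$ is
$S_{ij}K(J^i,J^j)$ with $\det S=e_2$. The invariant two form
$\omega=\sqrt{e_2}\,K(J^1\wedge J^2)$ has $|\omega|^2=3$, where the norm
of a $p$-form includes $1/p!$. With $P=S^{-1}$, the standard formulas
for a left-invariant metric give the scalar curvature and the norm of
$d\omega$:
\begin{equation}\label{curv}
R=3\,\tr P-\frac32\sum_{i,j}S_{ij}P_{ij}^2
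=\frac{3(e_1e_2+e_3)}{2e_2^2}\ ,\qquad
|d\omega|^2=\frac{3(e_1e_2-3e_3)}{e_2^2}\ .
\end{equation}

The flux $\mG$ may now also have a component along the volume form
$\mathrm{vol}$ of $AdS_3$. We write $e^{i\theta_0}\mG=U+iV$ and choose
$\theta_0$ so that $U$ has no such component. Then
$V=v\,\mathrm{vol}+V_6$. The invariant self-dual five form is
$\hat F\equiv e^\Phi F_5
=f(\mathrm{vol}\wedge\omega\pm dx^9\wedge*_6\omega)$,
where $x^9$ is the coordinate on $S^1$. For constant $\Phi$ and
$C^{(0)}$ the supergravity equations include $|U|^2=|V|^2$,
$d\hat F=\pm U\wedge V$ and
\begin{equation}
R_{MN}=\frac14\left(U_{MPQ}U_N{}^{PQ}+V_{MPQ}V_N{}^{PQ}\right)
+\frac{1}{96}\hat F_{MPQRS}\hat F_N{}^{PQRS}-\frac14G_{MN}|U|^2\ .
\end{equation}
The component along $S^1$ gives $|U|^2=3f^2$. The trace over
$S^3\times S^3$ gives $R=\frac32(|V_6|^2+f^2)$, where
$|V_6|^2=|U|^2+v^2$.

Suppose that $f\neq0$. The Bianchi identity gives $vU=\pm f\,d\omega$,
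so $v^2=|d\omega|^2/3$ and $R=6f^2+\frac12|d\omega|^2$. By (\ref{curv})
this means $e_3=f^2e_2^2>0$, and in particular the graph is a triangle.
On the other hand $U$ is exact, so by (\ref{PW}) its three coefficients
$k_{01},k_{12},k_{20}$ have a common value $k$. Integrability for all
$\Pi$ requires (\ref{tri}) at $\theta_0$, that is $e_3+k^2e_1=0$. This
is impossible.

Hence $f=0$ and $U=0$. If $e_3$ were non-zero, (\ref{tri}) at $\theta_0$
would again give a contradiction. So one $h_{rs}$ vanishes and the
metric is a product of round spheres. The flux equation then makes $V_6$
harmonic, hence a combination of their volume forms.

We conclude that among all these invariant solutions the D1-brane is
integrable for every electric flux only in the standard
$AdS_3\times S^3\times S^3\times S^1$ background with mixed flux. There
each factor is of the type treated in \cite{K2}.

\end{document}
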